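\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\d}{{\rm d}}
\newcommand{\hd}{\widehat{\rm d}}
\newcommand{\h}{\hookrightarrow_h}
\newcommand{\act}{\curvearrowright}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Hi}{\{H_1,\ldots,H_n\}}
\newcommand{\I}[1]{$(\mathbf I_{#1})$}

\begin{document}

\title{Extending group actions by lifting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbott, Hume, and Osin proved that inducing an action from a hyperbolically embedded subgroup produces an extension of that action and preserves hyperbolicity. They also showed that these properties characterize hyperbolic embeddings of countable subgroups. We give a short proof of their theorem from the definitions. Both properties come from one construction, which lifts cycles modulo $2$ from a coned-off graph. The characterization follows from the thinness of geodesic polygons and holds under a weaker hypothesis.
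\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{1.1. The extension theorem.}
Throughout the paper, groups act on metric spaces by isometries. Abbott, Hume, and Osin \cite{AHO} asked the following.

\begin{q}
Which actions of a subgroup $H\le G$ on metric spaces extend to $G$?
\end{q}

The question is understood in a coarse sense. A map $f\colon R\to S$ between metric spaces with $H$-actions is \emph{coarsely $H$-equivariant} if $\sup_{h\in H}\d_S(f(hx),hf(x))$ is finite for each $x\in R$. One calls $G\act S$ an \emph{extension} of $H\act R$ if some quasi-isometric embedding $R\to S$ has this property. For hyperbolically embedded subgroups, whose definition is recalled in Section 2.3, the answer is as follows.

\begin{thm}[{\cite[Theorem 1.8]{AHO}}]\label{main1}
If $H$ is hyperbolically embedded in $G$, then every action of $H$ on a metric space has an extension to $G$.
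\end{thm}

This is a consequence of a more precise result. Two actions of a group are \emph{equivalent} if they are related by a coarsely equivariant quasi-isometry. Let $\mathcal A(G)$ be the set of equivalence classes of $G$-actions on geodesic spaces (of cardinality below a fixed large bound). A class is \emph{hyperbolic} if its spaces are, and the notion of an extension also passes to classes. When $G=\langle X\cup H\rangle$, attaching copies of an $H$-space to the cosets of $H$ in the Cayley graph $\Gamma(G,X)$ defines the \emph{induced action} map $\Ind_X\colon\mathcal A(H)\to\mathcal A(G)$.

\begin{thm}[{cf.\ \cite[Theorem 1.12]{AHO}}]\label{main2}
Let $H\le G$ and $G=\langle X\cup H\rangle$.
\begin{enumerate}
\item[(a)] Let $H$ be hyperbolically embedded in $G$ with respect to $X$, and let $A\in\mathcal A(H)$. Then $\Ind_X(A)$ extends $A$, and it is hyperbolic whenever $A$ is.
\item[(b)] If $H$ is countable and $\Ind_X$ takes hyperbolic classes to hyperbolic classes, then $H$ is hyperbolically embedded in $G$ with respect to $X$.
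\end{enumerate}
\end{thm}

Our goal is a short proof of both theorems in their general form, for finite collections of subgroups \cite[Theorem 4.9 and Corollary 4.10]{AHO}; see Theorem \ref{he} and Corollary \ref{cor-he} below. In \cite{AHO}, part (b) has the additional hypothesis that $\Ind_X(A)$ extends $A$ for every hyperbolic $A$. We will not need it.

\paragraph{1.2. Lifting cycles.}
The original proof consists of three separate arguments. The extension property is derived from the bound on isolated components of polygons \cite[Proposition 4.13]{DGO}, by way of nearest point projections, induced metrics, and incompressible subgroups. Hyperbolicity is derived from the existence of strongly bounded relative presentations with linear isoperimetric function \cite[Theorem 4.24]{DGO}, by surgery on van Kampen diagrams. The converse uses the Higman--Neumann--Neumann embedding theorem, the description of geodesics in horoballs, and a lemma of Olshanskii on polygons.

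None of these tools appears below. The space $S$ of the induced action is a union of pieces, and the graph $K$ recording which vertices lie in which pieces is hyperbolic. A chain modulo $2$ in $S$ projects to a chain in $K$, and the projection remembers precisely the boundary of the chain within each piece. Short circuits of $K$ lift to short cycles of $S$, so every cycle of $K$ lifts at linear cost. Subtracting such a lift from a path with both ends in a piece leaves a chain that joins these ends inside the piece. This is the extension property. Subtracting a lift from a cycle leaves a sum of cycles in pieces, which gives hyperbolicity. For the converse, we examine a single vertex of a thin polygon.

Several ingredients are borrowed. Checking hyperbolicity of $S$ by an isoperimetric inequality modulo $2$ is the strategy of \cite{AHO}, adapted there from \cite[Lemma 6.45]{DGO}. The idea of testing the converse on horoballs also comes from \cite{AHO}. The graph $K$ is a version of Farb's coned-off graph \cite{F}, and our condition on its short circuits is a version of Bowditch's fineness \cite{Bow}. Mart\'inez-Pedroza and Rashid \cite{MR} described hyperbolic embeddings in these terms. The closest geometric result we know is \cite[Theorem 2.4]{Ham}, where Hamenst\"adt proves that a graph hyperbolic relative to uniformly hyperbolic subgraphs is hyperbolic. That theorem assumes a bounded penetration property for quasi-geodesics, and its proof compares their lifts. Our Proposition \ref{lift} requires a bound only for circuits of bounded length, which the definition of a hyperbolic embedding supplies directly.

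The only theorem we use without proof is that a geodesic space quasi-isometric to a hyperbolic geodesic space is hyperbolic \cite[Theorem III.H.1.9]{BH}. In particular, we include a proof of the classical isoperimetric criterion.

\section{Preliminaries}

\subsection{Graphs and chains: notation and terminology}

Graphs may have multiple edges and need not be locally finite. Edges have length $1$. We discard edges with equal endpoints, since they do not affect distances between vertices. Paths are edge paths, and a \emph{circuit} is a simple closed path of positive length.

A \emph{chain} is a finite set of edges, and chains are added modulo $2$. For a chain $y$, we write $|y|$ for the number of its edges, $\partial y$ for the sum modulo $2$ of their endpoints, and $y\cap P$ for the part of $y$ lying in a subgraph $P$. A path is regarded as the sum of its edges. A \emph{cycle} is a chain $z$ with $\partial z=0$. By the usual parity argument, every cycle is an edge-disjoint union of circuits, and a chain with boundary $u+v$ contains a path from $u$ to $v$. Thus, in any graph,
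\begin{equation}\label{path}
\partial y=u+v\quad\Longrightarrow\quad \d(u,v)\le |y|.
\end{equation}

\begin{defn}
Let $M$ be a positive integer. An \emph{$M$-filling} of a cycle $z$ is an expression $z=c_1+\cdots+c_k$, where the $c_j$ are circuits of length at most $M$. Its \emph{area} is $|c_1|+\cdots+|c_k|$. A graph \emph{satisfies \I{M}} if every cycle $z$ has an $M$-filling of area at most $M|z|$.
\end{defn}

When constructing a filling, we may use arbitrary cycles with at most $M$ edges, because splitting them into circuits does not change the area.

\subsection{Hyperbolic graphs}

Let $\delta$ be a positive integer. A connected graph is \emph{$\delta$-hyperbolic} if each vertex on a side of a geodesic triangle is within $\delta$ of a vertex on another side. Up to a change of $\delta$, this is the usual definition. Drawing diagonals shows that geodesic polygons with at most $N$ sides then have the same property with constant $N\delta$.

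The next lemma is classical; see \cite[Chapter III.H.2]{BH} for the homotopical version and \cite[Theorem 6.3]{Ger} for integer coefficients. The version modulo $2$ is attributed to Bowditch in \cite[Proposition 2.6]{AHO}. As in the usual proof, the last implication compares a linear upper bound on area with a quadratic lower bound.

\begin{lem}\label{IP}
The following properties of a connected graph are equivalent.
\begin{enumerate}
\item[(a)] It is $\delta$-hyperbolic for some $\delta$.
\item[(b)] For some $m$, every circuit has a non-geodesic subpath of length at most $m$. (Subpaths are read cyclically, and the whole circuit is allowed.)
\item[(c)] It satisfies \I{M} for some $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) $\Rightarrow$ (b). Let $m=4\delta+2$ and fix a vertex $o$. On a circuit of length greater than $m$, take a vertex $v$ farthest from $o$ and the subpath $p$ of length $m$ centered at $v$. If $p$ were geodesic, $v$ would be within $\delta$ of a vertex $w$ on a geodesic from $o$ to an endpoint $x$ of $p$. Then
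$$
\d(o,x)=\d(o,w)+\d(w,x)\ge(\d(o,v)-\delta)+(\delta+1),
$$
contrary to the choice of $v$.

(b) $\Rightarrow$ (c). A cycle $z\ne0$ contains a circuit, and hence a subpath $p$ as in (b). Let $q$ be a geodesic with the same endpoints. The cycle $p+q$ has at most $2m$ edges, and $|z+p+q|<|z|$. Induction on $|z|$ gives \I{2m}.

(c) $\Rightarrow$ (a). Let $v$ be a vertex on one side of a geodesic triangle, at distance $r$ from the union of the other two. Let $z$ be the sum of the three sides, and fix an $M$-filling of $z$ of least area. For an integer $t\ge0$, let $B_t$ be the subgraph spanned by the vertices within $t$ of $v$. Denote by $z_t$ the sum, and by $a(t)$ the total length, of those circuits of the filling that lie in $B_t$. The remaining circuits add up to $z+z_t$, and any of them that meets $B_t$ lies in $B_{t+M}$. Therefore
\begin{equation}\label{shell}
|(z\cap B_t)+z_t|\le a(t+M)-a(t).
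\end{equation}

Each side of the triangle has at most $2t$ edges in $B_t$, so $|z\cap B_t|\le6t$. Minimality of the filling gives $a(t)\le M|z_t|$. Hence (\ref{shell}) implies
$$
a(t)-6Mt\le M\big(a(t+M)-a(t)\big).
$$
Since $a$ is bounded, the left side attains its maximum at some $t_0$. Comparing its values at $t_0$ and $t_0+M$, we get $a(t_0+M)-a(t_0)\le6M^2$. So this maximum is at most $6M^3$, that is, $a(t)\le6Mt+6M^3$ for all $t$.

For $t<r$, the chain $z\cap B_t$ is a geodesic of length $2t$. Adding the cycle $z_t$ does not change its boundary, so the left side of (\ref{shell}) is at least $2t$ by (\ref{path}). Put $k=\lceil r/M\rceil$ and sum over $t=0,M,\ldots,(k-1)M$. We obtain
$$
Mk(k-1)\le a(kM)\le6M^2k+6M^3.
$$
Thus $k\le7M$ and $r\le7M^2$.
\end{proof}

\subsection{Hyperbolically embedded subgroups}

From now on, $H_1,\ldots,H_n$ are subgroups of a group $G$, and $X\subseteq G$ is a symmetric set, possibly infinite, such that $G=\langle X\cup H_1\cup\cdots\cup H_n\rangle$. Let
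$$
\Gamma=\Gamma(G,X\sqcup H_1\sqcup\cdots\sqcup H_n)
$$
be the corresponding Cayley graph. The alphabet is a disjoint union, so letters from different parts label different edges even if they represent the same element. Let $\Gamma_i\subseteq\Gamma$ be the complete graph on $H_i$ whose edges are labeled by letters from $H_i$. For $g,h\in H_i$, let $\hd_i(g,h)\in[0,\infty]$ be the infimum of the lengths of paths in $\Gamma$ from $g$ to $h$ that use no edge of $\Gamma_i$. This extended metric is left invariant.

\begin{defn}[\cite{DGO}]\label{he-def}
The collection $\Hi$ is \emph{hyperbolically embedded in $G$ with respect to $X$}, written $\Hi\h(G,X)$, if $\Gamma$ is hyperbolic and the set $\{h\in H_i\mid\hd_i(1,h)\le m\}$ is finite for all $i$ and all $m\in\mathbb N$. It is \emph{hyperbolically embedded in $G$} if this holds for some $X$.
\end{defn}

\section{Induced actions and lifts of cycles}

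\subsection{Induced action}

This subsection recalls the construction from \cite[Section 3]{AHO}. Call an action on a connected graph \emph{admissible} if it is by automorphisms and is free on vertices.

\begin{lem}\label{graph}
Every action of a group $H$ on a metric space $Z$ has an admissible extension $H\act R$. If $Z$ is geodesic, the two actions can be taken to be equivalent.
\end{lem}

\begin{proof}
Let $H$ act diagonally on $H\times Z$. For each ordered pair of distinct points $(g,x)$, $(h,y)$, attach a new path of length $\lfloor\d_Z(x,y)\rfloor+1$ between them. The action on the resulting graph $R$ is admissible, and
$$
\d_Z(x,y)\le\d_R((g,x),(h,y))\le\d_Z(x,y)+1.
$$
So $x\mapsto(1,x)$ is a coarsely equivariant quasi-isometric embedding. If $Z$ is geodesic, attach only the paths of length $1$. The inequalities still hold, and the map is now a quasi-isometry.
\end{proof}

\begin{defn}[The induced action]\label{ind}
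Let $A=(A_1,\ldots,A_n)$, where $A_i\in\mathcal A(H_i)$. Represent $A_i$ by an admissible action $H_i\act R_i$ and choose a vertex $b_i$ of $R_i$. The quotient of $G\times R_i$ by the relation $(gh,r)\sim(g,hr)$, $h\in H_i$, is a disjoint union of copies $gR_i$ of $R_i$, one for each coset $gH_i$. Attach these quotients to the possibly disconnected graph $\Gamma(G,X)$ by identifying $(g,b_i)$ with $g$, for all $g$ and $i$. The group $G$ acts on the resulting graph $S$ by left multiplication, and $\Ind_X(A)$ is the class of this action.
\end{defn}

Since $b_i$ has trivial stabilizer, $\Gamma(G,X)$ and all the $gR_i$ are subgraphs of $S$. We have $gR_i\cap G=gH_i$, and $gR_i$ meets the other subgraphs in this list only at vertices of $gH_i$. As $\Gamma$ is connected, so is $S$. This is the graph of \cite[Definition 3.20]{AHO}: the point written there as $(tH_i,r)$, where $t$ is a chosen coset representative, is our $tr=(t,r)$.

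\begin{rem}
The class $\Ind_X(A)$ is independent of the choices \cite[Proposition 3.22]{AHO}, for the following reason. Given other choices $R_i'$, $b_i'$, take coarsely equivariant quasi-isometries $\rho_i\colon R_i\to R_i'$. After a bounded change, $\rho_i$ takes vertices to vertices and $hb_i$ to $hb_i'$ for all $h\in H_i$. With $t$ ranging over coset representatives, the rule $\varphi(tr)=t\rho_i(r)$ defines a map between the vertex sets of $S$ and $S'$ that is the identity on $G$. It is Lipschitz, as one checks on edges, and coarse inverses of the $\rho_i$ give a Lipschitz coarse inverse in the same way. Finally, write $gt=t'h$ with $t'$ a representative and $h\in H_i$. The distance between $\varphi(gtr)=t'\rho_i(hr)$ and $g\varphi(tr)=t'h\rho_i(r)$ is then bounded independently of $g$.
\end{rem}

\subsection{Lifting cycles}

The main step involves no groups. Let $S$ be any connected graph covered by a family of connected subgraphs, called \emph{pieces}, such that each edge lies in exactly one piece. Write $\d_P$ for the path metric of a piece $P$. The \emph{incidence graph} $K$ is the bipartite graph whose vertices are the vertices of $S$ and the pieces, with an edge $[v,P]$ whenever $v\in P$.

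\begin{prop}\label{lift}
Suppose that $K$ satisfies \I{M}. Suppose also that there is an integer $D\ge1$ such that $\d_P(u,v)\le D$ whenever $u,P,v$ are consecutive vertices on a circuit of length at most $M$ in $K$.
\begin{enumerate}
\item[(a)] For all vertices $u,v$ of a piece $P$, we have $\d_P(u,v)\le(1+4DM)\,\d_S(u,v)$.
\item[(b)] If all pieces satisfy \I{N} with the same $N$, then $S$ is hyperbolic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi$ be the linear map from chains of $S$ to chains of $K$ that sends an edge of $P$ with endpoints $u,v$ to $[u,P]+[v,P]$. Then $\partial\pi(y)=\partial y$, $|\pi(y)|\le2|y|$, and
\begin{equation}\label{pi}
\pi(y)=\sum_P\ \sum_{v\in\partial(y\cap P)}[v,P].
\end{equation}

Let $c$ be a circuit of length at most $M$ in $K$. Replacing each of its segments $u,P,v$ with a geodesic of $P$ from $u$ to $v$ gives a cycle $\widetilde c$ in $S$ with $\pi(\widetilde c)=c$ and $|\widetilde c|\le D|c|$. Given any cycle $w$ in $K$, lift in this way each term of a filling provided by \I{M}, and add the results. We obtain a cycle $\widetilde w$ in $S$ such that
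\begin{equation}\label{tilde}
\pi(\widetilde w)=w\quad\text{and}\quad\widetilde w\text{ has a $DM$-filling of area at most }DM|w|.
\end{equation}
In particular, $|\widetilde w|\le DM|w|$.

(a) Assume $u\ne v$ and let $p$ be a geodesic of $S$ from $u$ to $v$. Then $w=\pi(p)+[u,P]+[v,P]$ is a cycle with $|w|\le2|p|+2\le4|p|$. The chain $y=p+\widetilde w$ satisfies $\pi(y)=[u,P]+[v,P]$, so $\partial(y\cap P)=u+v$ by (\ref{pi}). Applying (\ref{path}) in $P$, we get
$$
\d_P(u,v)\le|y\cap P|\le|p|+|\widetilde w|\le(1+4DM)|p|.
$$

(b) Let $z$ be a cycle in $S$. Then $w=\pi(z)$ is a cycle with $|w|\le2|z|$. The chain $y=z+\widetilde w$ satisfies $\pi(y)=0$, so every $y\cap P$ is a cycle by (\ref{pi}). Filling these cycles in their pieces gives an $N$-filling of $y$ of area at most $N|y|\le N(1+2DM)|z|$. Together with (\ref{tilde}), this fills $z=y+\widetilde w$. Hence $S$ satisfies \I{L} for $L=N(1+2DM)+2DM$, and it is hyperbolic by Lemma \ref{IP}.
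\end{proof}

\section{Proofs of the main results}

Call a tuple $A=(A_1,\ldots,A_n)\in\mathcal A(H_1)\times\cdots\times\mathcal A(H_n)$ \emph{hyperbolic} if every $A_i$ is hyperbolic. Theorem \ref{main2} is the case $n=1$ of the following.

\begin{thm}\label{he}
Let $G$ be generated by a set $X$ together with subgroups $H_1,\ldots,H_n$.
\begin{enumerate}
\item[(a)] Suppose that $\Hi\h(G,X)$. Then, for every tuple $A$, the class $\Ind_X(A)$ extends each $A_i$, and it is hyperbolic whenever $A$ is.
\item[(b)] If all $H_i$ are countable and $\Ind_X(A)$ is hyperbolic for every hyperbolic tuple $A$, then $\Hi\h(G,X)$.
\end{enumerate}
\end{thm}

\subsection{Inducing from hyperbolically embedded subgroups}

\begin{proof}[Proof of Theorem \ref{he} (a)]
Let $S$ be as in Definition \ref{ind}. As pieces, take the subgraphs $gR_i$ and the individual edges of $\Gamma(G,X)$, and let $K$ be the incidence graph.

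Two distinct elements of $G$ lie in a common piece exactly when they are adjacent in $\Gamma$. A vertex of $S$ outside $G$ lies in only one piece, so it has degree $1$ in $K$. It follows that $\d_K=2\d_\Gamma$ on $G$. Every vertex of $K$ is within $2$ of $G$, so $K$ is quasi-isometric to $\Gamma$. Thus $K$ is hyperbolic and satisfies \I{M} for some $M$. By Definition \ref{he-def}, the number
$$
D=1+\max\{\d_{R_i}(b_i,hb_i)\mid1\le i\le n,\ h\in H_i,\ \hd_i(1,h)\le M\}
$$
is finite.

Let $u,P,v$ be consecutive vertices on a circuit $c$ of length at most $M$ in $K$. We claim that $\d_P(u,v)\le D$. This is clear if $P$ is an edge of $\Gamma(G,X)$. Otherwise, note that $c$ alternates between pieces and elements of $G$, since it contains no vertex of degree $1$. After translating, we may assume that $u=1$, $P=R_i$, and $v=h\in H_i$. Every other segment $f,Q,g$ of $c$ passes through a piece $Q\ne R_i$, and so corresponds to an edge of $\Gamma$ from $f$ to $g$ that is not in $\Gamma_i$. These edges form a path from $h$ to $1$. Hence $\hd_i(1,h)\le M$, and the claim follows.

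Thus Proposition \ref{lift} applies. By its part (a), the inclusion $R_i\to S$, which is $H_i$-equivariant and $1$-Lipschitz, is a quasi-isometric embedding. If $R_1,\ldots,R_n$ are hyperbolic, then by Lemma \ref{IP} all pieces satisfy \I{N} for a common $N$, and $S$ is hyperbolic by part (b) of the proposition.
\end{proof}

Theorem \ref{main1} is contained in the next statement.

\begin{cor}\label{cor-he}
Let $\Hi$ be hyperbolically embedded in $G$. For any actions $H_i\act Z_i$ on metric spaces, there is an action of $G$ that extends all of them.
\end{cor}

\begin{proof}
Compose the embeddings $Z_i\to R_i$ from Lemma \ref{graph} with the embeddings $R_i\to S$ above.
\end{proof}

\subsection{Recognizing hyperbolic embeddings}

We use a variant of the combinatorial horoball of Groves and Manning \cite{GM}; for horoballs over countable groups, see also \cite{Hru}. Given a countable group $H=\{h_0,h_1,\ldots\}$, put
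$$
F_0=\{1\},\qquad F_{k+1}=F_k^4\cup\{h_k^{\pm1}\}.
$$
These finite symmetric sets increase and exhaust $H$. The \emph{horoball} over $H$ is the graph with vertices $(h,k)$, where $h\in H$ and the \emph{level} $k$ is a non-negative integer. A \emph{vertical} edge joins $(h,k)$ to $(h,k+1)$, and a \emph{horizontal} edge joins $(g,k)$ to $(h,k)$ whenever $g^{-1}h\in F_k\setminus\{1\}$. This graph is connected, and left multiplication gives an admissible action of $H$ on it.

\begin{lem}\label{horo}
The horoball over $H$ is hyperbolic.
\end{lem}

\begin{proof}
We check condition (b) of Lemma \ref{IP} with $m=5$. Let $c$ be a circuit of length greater than $5$. Four consecutive horizontal edges never form a geodesic, since one can instead go up, across, and down. If $c$ has no such subpath, then at its lowest level it takes one step down, at most three horizontal steps, and one step up. The endpoints of this subpath are at distance at most $1$, so it is not geodesic.
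\end{proof}

\begin{proof}[Proof of Theorem \ref{he} (b)]
First take $R_i=\Gamma_i$ and $b_i=1$ for all $i$. These graphs are bounded, hence hyperbolic, and the space of the induced action is $\Gamma$. So $\Gamma$ is hyperbolic.

Next let $R_i$ be the horoball over $H_i$, with $b_i=(1,0)$. By Lemma \ref{horo} and our hypothesis, the resulting graph $S$ is $\delta$-hyperbolic for some $\delta$. Every vertex of $S$ has a level, and $G$ is the set of vertices of level $0$. The level changes by at most $1$ along an edge, so vertical segments are geodesics of $S$. For every sufficiently large $k$, two given distinct elements of a coset $gH_i$ are joined in $gR_i$ by an \emph{arch of height $k$}, that is, two vertical segments of length $k$ connected by a horizontal edge.

Fix $j$ and $m$, and put $r=(3m+3)\delta$. Suppose that $h\in H_j\setminus\{1\}$ and $\hd_j(1,h)\le m$. Take a path of length at most $m$ in $\Gamma$ from $h$ to $1$ that uses no edge of $\Gamma_j$. Keep its edges labeled by $X$, and replace each of the others with an arch in the corresponding $gR_i$. None of these horoballs is $R_j$. Close the path with an arch in $R_j$ from $1$ to $h$ of height greater than $2r+1$. The result is a geodesic polygon in $S$ with at most $3m+3$ sides.

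Consequently, some path $q$ of length at most $r$ joins the vertex $(1,r+1)$ of $R_j$ to another side of this polygon. All levels along $q$ lie between $1$ and $2r+1$. In particular, $q$ avoids $G$ and stays in $R_j$. The only other side that meets $R_j$ at these levels is the vertical segment over $h$, so $q$ ends there. Each edge of $q$ multiplies the first coordinate on the right by an element of the set $F_{2r+1}\subseteq H_j$. Therefore $h\in(F_{2r+1})^r$. This set is finite and does not depend on $h$, so the finiteness condition of Definition \ref{he-def} holds.
\end{proof}

We end with two comments on the hypotheses.

\begin{rem}
Part (b) of Theorem \ref{he} fails for uncountable subgroups \cite[Example 4.12]{AHO}. In our proof, countability serves only to make the sets $F_k$ finite.
\end{rem}

\begin{rem}
Corollary \ref{cor-he} also holds for infinite hyperbolically embedded collections. Indeed, the proof of Proposition \ref{lift} (a) only needs to bound $|\widetilde w\cap P|$, and for this it suffices to have the constant $D$ for the one piece $P$. The construction of $S$ and the argument in Section 4.1 then apply unchanged, with a separate constant $D$ for each subgroup.
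\end{rem}

\begin{thebibliography}{99}

\bibitem{AHO} C. Abbott, D. Hume, D. Osin, Extending group actions on metric spaces, \emph{J. Topol. Anal.} \textbf{12} (2020), 625--665. Statement numbers refer to arXiv:1703.03010.

\bibitem{Bow} B. H. Bowditch, Relatively hyperbolic groups, \emph{Internat. J. Algebra Comput.} \textbf{22} (2012), 1250016.

\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} \textbf{245} (2017), no. 1156. Statement numbers are as cited in \cite{AHO}.

\bibitem{F} B. Farb, Relatively hyperbolic groups, \emph{Geom. Funct. Anal.} \textbf{8} (1998), 810--840.

\bibitem{Ger} S. M. Gersten, Subgroups of word hyperbolic groups in dimension 2, \emph{J. London Math. Soc.} (2) \textbf{54} (1996), 261--283.

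\bibitem{GM} D. Groves, J. F. Manning, Dehn filling in relatively hyperbolic groups, \emph{Israel J. Math.} \textbf{168} (2008), 317--429.

\bibitem{Ham} U. Hamenst\"adt, Hyperbolic relatively hyperbolic graphs and disc graphs, arXiv:1403.0910.

\bibitem{Hru} G. C. Hruska, Relative hyperbolicity and relative quasiconvexity for countable groups, \emph{Algebr. Geom. Topol.} \textbf{10} (2010), 1807--1856.

\bibitem{MR} E. Mart\'inez-Pedroza, F. Rashid, A note on hyperbolically embedded subgroups, arXiv:2106.15500.

\end{thebibliography}

\end{document}
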